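# Which Semirings Have a Zero-One Law?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grädel, Helal, Naaf and Wilke proved 0-1 laws for first-order logic over lattice semirings and some further semirings, and asked which algebraic conditions are responsible for such laws. We show that a finite commutative semiring, with a distribution of full support, has a 0-1 law if, and only if, it is naturally ordered. More generally, over any commutative semiring and for any discrete distribution of finite or full support, all sentences have almost sure values as soon as three fixed sentences do. We give equivalent algebraic conditions and determine all almost sure values. For full support, computing them is PSPACE-complete.

We also characterise the countable naturally ordered semirings in which comparisons with a fixed value obey a 0-1 law under every distribution of full support. Finally, we show that for arbitrary infinite supports there is no criterion in terms of the semiring and the support alone, and no finite list of test sentences.

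## 1 Introduction

In semiring semantics, literals carry values from a commutative semiring $K$. Disjunctions and existential quantifiers add these values, while conjunctions and universal quantifiers multiply them. If the values of the literals are drawn at random, every sentence becomes a $K$-valued random variable. In the Boolean case, the 0-1 law of Glebskii et al. [6] and Fagin [5] says that this variable is asymptotically constant. Grädel, Helal, Naaf and Wilke extended this as follows.

**Theorem 1.1** ([7]). *Let $K$ be a finite distributive lattice in which every non-zero value has positive probability. Then every relational first-order sentence has an almost sure value. This value is $0$, $1$, or the infimum of the non-zero elements.*

They also treat certain infinite lattices and the semiring $\mathbb N$, and transfer their results to absorptive semirings under an idempotence assumption. Badia, Caicedo and Noguera [2] generalised the existence of almost sure values to all finite lattice-ordered algebras, with quantifiers read as infima and suprema, and to some $[0,1]$-valued logics. Convergence and concentration results for real-valued logics with aggregation appear in [1, 3].

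These results give sufficient conditions. The finite case of [2] rests on a translation into classical first-order logic. Such a translation adapts to finite semirings in which repeated sums and products stabilise, but in general semiring quantifiers can count modulo an integer. This leaves the questions raised in [7]. Which semirings have a 0-1 law? Which values occur almost surely? How are the values of one sentence in different semirings related?

For a relation symbol $P$, let $Wx:=Px\dots x\lor\neg Px\dots x$, and consider
$$\theta_1:=\exists x\,(x=x),\qquad \theta_2:=\forall x\,Wx,\qquad \theta_3:=\exists x\,\forall y\,Wx .$$

**Theorem 1.2.** *Let $K$ be a commutative semiring and $p$ a discrete distribution on $K\setminus\{0\}$ whose support is finite or full. Then every relational first-order sentence has an almost sure value if, and only if, $\theta_1,\theta_2,\theta_3$ have one. For finite $K$ and full support, this holds if, and only if, $K$ is naturally ordered.*

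Natural order is the usual standing assumption in semiring provenance [8]. For finite semirings, the lattice hypothesis of Theorem 1.1 can therefore be removed altogether in that setting.

We use two methods. The first applies the classical 0-1 law to coloured proof trees and sorts all sentences into three classes that do not depend on the semiring (Section 4). It settles full supports (Sections 5 and 6) and gives laws for infinite semirings in which values need not stabilise (Section 8). The second, for arbitrary finite supports, develops the description of formulae by polynomials from [7]. We enclose each formula between two polynomials that coincide once all variables are quantified (Section 7). Section 9 shows that the assumption on the support in Theorem 1.2 cannot be dropped.

## 2 Semiring semantics

Semirings are commutative with $0\ne1$, and $K^+:=K\setminus\{0\}$. A natural number $k$ also denotes the sum of $k$ copies of $1$. Write $a\le b$ if $a+c=b$ for some $c$. Both operations are monotone for this preorder, and $K$ is *naturally ordered* if it is antisymmetric. In that case $K^+$ is closed under addition.

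We say that $K$ *saturates* if $m=m+1$ holds in $K$ for some integer $m\geq1$. We then call this element $\omega$. Note that $k\omega=\omega$ for all $k\ge1$, and so $\omega^2=\omega$.

**Lemma 2.1.** *A saturating semiring is naturally ordered. For finite semirings the converse holds.*

*Proof.* If $a+c=b$ and $b+c'=a$, then $a=a+mc+mc'$. Adding $c$ does not change the right-hand side, so $b=a$. Conversely, the chain $0\le1\le2\le\cdots$ stabilises in a finite partial order. ∎

Vocabularies are finite, non-empty and relational, with positive arities. Formulae are in negation normal form. A *$K$-interpretation* $\pi$ on the universe $[n]$ declares each ground atom true or false and gives it a *weight* in $K^+$. Of the two literals on this atom, the true one evaluates to the weight and the false one to $0$. Equalities and inequalities evaluate to $0$ or $1$. The value $\pi[\![\psi]\!]$ is obtained by reading $\lor,\exists$ as sums and $\land,\forall$ as products.

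A *proof tree* for $\psi$ selects one child at each $\lor$ and $\exists$, keeps all children at each $\land$ and $\forall$, and has only true literals and true (in)equalities as leaves. Its weight $w(T)$ is the product of the weights of its relational leaves, counted with multiplicity. Distributivity gives the formula of Grädel and Tannen [8]:
$$\pi[\![\psi]\!]=\sum_{T\text{ a proof tree for }\psi}w(T).\tag{1}$$
A proof tree is *proper* if it has a relational leaf. The other proof trees have weight $1$, and their number $\nu_\psi(n)$ depends only on $\psi$ and $n$.

As in [7], we use *excluding quantifiers*. In a formula with variables $x_1,\dots,x_i$, evaluated at distinct elements, $\exists^{\ne}x_{i+1}$ and $\forall^{\ne}x_{i+1}$ range over the other $n-i$ elements. Every sentence can be rewritten with these, without changing its values or its quantifier rank $\operatorname{qr}$, by treating the cases $x_{i+1}=x_j$ separately.

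**Lemma 2.2.** *For each $m\ge1$, the number $\min(\nu_\psi(n),m)$ is the same for all $n\ge m+\operatorname{qr}(\psi)$. Hence $\nu_\psi(n)$ is eventually constant or tends to infinity. Moreover, $\nu_\psi(n)\le2^{n^C}$ for some $C$ and all large $n$.*

*Proof.* Replace every relational literal by a false inequality. The resulting sentence has value $\nu_\psi(n)$ in $\mathbb N$. Rewriting it with excluding quantifiers shows that $\nu_\psi$ is built from $0$ and $1$ by sums, products, $g\mapsto(n-i)g$ and $g\mapsto g^{n-i}$, where $i<\operatorname{qr}(\psi)$. If $n-i\ge m$, the truncation at $m$ of each result depends only on the truncated arguments. The claims follow by induction. ∎

## 3 Random semiring interpretations

Let $p$ be a distribution on $K^+$. Under $\mu_{n,p}$, each ground atom is true with probability $1/2$ and receives a weight drawn from $p$, all choices being independent. Except in Theorem 8.4, $p$ is discrete. We denote its support by $S$ and call it *full* if $S=K^+$. An event holds *with high probability* (w.h.p.) if its probability tends to $1$.

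**Definition 3.1.** A sentence $\psi$ has the *almost sure value* $j$ if $\pi[\![\psi]\!]=j$ w.h.p. The *exact 0-1 law* holds for $(K,p)$ if every sentence has an almost sure value. For naturally ordered $K$, the *order 0-1 law* holds if, for all $\psi$ and $j$, the probabilities of $\pi[\![\psi]\!]\le j$ and of $\pi[\![\psi]\!]\ge j$ each tend to $0$ or $1$.

Both laws imply the pointwise law of [7], which asks that each $\mu_{n,p}[\pi[\![\psi]\!]=j]$ tend to $0$ or $1$. For finite $K$, the pointwise and exact laws coincide. The order law also implies the law for intervals used in [7] for infinite lattices.

A *sink* of $S$ is a finite product $\varepsilon$ of elements of $S$ such that $\varepsilon s=\varepsilon$ for all $s\in S$. It may be $0$. If it exists, it is unique and satisfies $\varepsilon^2=\varepsilon$.

**Proposition 3.2.** *If $\theta_1$ has an almost sure value, then $K$ saturates. An almost sure value of $\theta_2$ is a sink of $S$.*

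*Proof.* The value of $\theta_1$ is $n$, which gives the first claim. The value of $\theta_2$ is a product $w_1\cdots w_n$ of independent weights. Suppose that it equals $\varepsilon$ w.h.p., and let $s\in S$. With probability $p(s)-o(1)$ we have $w_1\cdots w_n=\varepsilon=w_1\cdots w_{n+1}$ and $w_{n+1}=s$. Hence $\varepsilon s=\varepsilon$. ∎

## 4 Extension properties and proof trees

Suppose that each ground atom has a *state* from a fixed finite set. An *extension type* over a tuple of distinct elements prescribes the states of all atoms that involve one new element and otherwise only elements of the tuple. The *$(k,M)$-extension property* says that every extension type over every tuple of length less than $k$ is realised by at least $M$ elements. The following estimate is standard, cf. [4, 7].

**Lemma 4.1.** *For each vocabulary and each $k\geq1$ there is $C\geq1$ with the following property. If the states are independent, each state has probability at least $\delta$, and $n\ge2k$, then the $(k,\delta^Cn/4)$-extension property fails with probability $O(n^k)\exp(-\delta^Cn/16)$.*

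*Proof.* Let $C$ bound the number of atoms in an extension type. Different new elements involve disjoint sets of these atoms, so the number of realisations is a sum of independent indicators with mean at least $\delta^Cn/2$. Apply Chernoff's inequality and a union bound. ∎

We use Fagin's theorem [5] in the following form: for every classical relational sentence there is a $k$ such that the sentence has the same truth value in all structures with the $(k,1)$-extension property. This is its almost sure truth value.

In a *coloured structure*, each ground atom is additionally red or blue. We encode the colours by a second copy of the vocabulary. Let $\varphi^{\rm red}$ arise from $\varphi$ by conjoining to each relational literal the statement that its atom is red. Let $\varphi^+$ be $\varphi^{\rm red}$ for relational literals and false for (in)equalities, and put
$$\begin{aligned}(\varphi\lor\chi)^+&:=\varphi^+\lor\chi^+, &(\varphi\land\chi)^+&:=(\varphi\land\chi)^{\rm red}\land(\varphi^+\lor\chi^+),\\ (\exists x\,\varphi)^+&:=\exists x\,\varphi^+, &(\forall x\,\varphi)^+&:=(\forall x\,\varphi)^{\rm red}\land\exists x\,\varphi^+.\end{aligned}$$
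By induction, $\psi^+$ says that $\psi$ has a proper proof tree whose relational leaves are all red. Deleting the colour conditions gives a sentence $\psi^*$ saying that $\psi$ has a proper proof tree.

**Definition 4.2.** A sentence $\psi$ is

- *selective* if $\psi^+$ is almost surely true,
- *exhaustive* if $\psi^*\land\neg\psi^+$ is almost surely true,
- *bare* if $\psi^*$ is almost surely false.

Exactly one case applies. For instance, $\theta_1$ is bare, $\theta_2$ is exhaustive, and $\theta_3$ is selective.

**Theorem 4.3.** *Let $K$ and $p$ be arbitrary, and let $E\subseteq K^+$ have positive probability.*

1. *If $\psi$ is selective, then w.h.p. it has a proper proof tree whose relational leaves all have weights in $E$.*
2. *If $\psi$ is not selective, then w.h.p. every proper proof tree has at least $N=\lceil n^c\rceil$ leaves with weights in $E$. Here $c>0$ depends only on $\psi$.*

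*Convergence is exponentially fast in the first claim, and also in the second if $N$ is replaced by any constant.*

*Proof.* Take $k$ from Fagin's theorem for $\psi^+$, and $C$ from Lemma 4.1. For the first claim, colour an atom red if its weight lies in $E$ and an independent fair coin shows heads. All four combinations of truth value and colour have fixed positive probabilities. Thus $\psi^+$ fails with exponentially small probability.

For the second claim, give each atom with weight in $E$ an independent uniform label from $\{0,\dots,N\}$. For $1\le i\le N$, consider the colouring in which exactly the atoms with label $i$ are blue. Each state has probability at least $\delta=p(E)/(2N+2)$. With $c=1/(2C)$ we get $\delta^Cn=\Omega(\sqrt n)$, and for constant $N$ we get $\delta^Cn=\Omega(n)$. By Lemma 4.1 and a union bound, $\psi^+$ is w.h.p. false in all $N$ colourings. Every proper proof tree then has a leaf with each of the labels $1,\dots,N$. ∎

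## 5 The 0-1 law for distributions of full support

**Theorem 5.1.** *Let $K$ be finite or countable, and let $p$ have full support. The following are equivalent.*

1. *The exact 0-1 law holds.*
2. *The sentences $\theta_1,\theta_2,\theta_3$ have almost sure values.*
3. *$K$ saturates, $K$ has a greatest element $\top$, and $K^+$ has a sink $\varepsilon$.*

*In this case, let $\nu$ be the eventual value of $\nu_\psi(n)$ in $K$. The almost sure value of $\psi$ is $\top$ if $\psi$ is selective, $\nu+\varepsilon$ if it is exhaustive, and $\nu$ if it is bare. Convergence is exponentially fast.*

*Proof.* The first condition implies the second. Assume the second. Proposition 3.2 gives saturation and the sink, and $K$ is naturally ordered by Lemma 2.1. For any $a\in K$, w.h.p. $Wx$ takes the value $1+a\neq0$ at some element, and then $\pi[\![\theta_3]\!]\ge(1+a)^n\ge a$. So the almost sure value of $\theta_3$ is a greatest element.

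Assume the third condition. By Lemma 2.2, $\nu$ exists, and bare sentences are settled by (1). From $1\le\top$ we obtain $\top^2=\top$. A selective sentence therefore has, w.h.p., a proof tree of weight $\top$, by Theorem 4.3 with $E=\{\top\}$. Its value is then $\top$.

Let $\psi$ be exhaustive and write $\varepsilon=s_1\cdots s_\ell$ with $s_i\in K^+$. W.h.p. proper proof trees exist, and each of them has at least $\ell$ leaves of each weight $s_i$. All of them then have weight $\varepsilon$. Since $1+1\neq0$, we have $\varepsilon+\varepsilon=\varepsilon(1+1)=\varepsilon$. Now (1) gives the value $\nu+\varepsilon$. All events used fail with exponentially small probability. ∎

**Corollary 5.2** (0-1 law for finite semirings). *A finite semiring with a distribution of full support has the 0-1 law if, and only if, it is naturally ordered.*

*Proof.* Necessity follows from Theorem 5.1 and Lemma 2.1. Conversely, a finite naturally ordered semiring saturates, and the sum $\top$ of all its elements is greatest.

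Let $\varepsilon$ be an idempotent positive power of the product of all non-zero elements. Every $a\ne0$ divides $\varepsilon$, so $\varepsilon a$ lies in the group $G$ of units of the finite monoid $\varepsilon K$, whose identity is $\varepsilon$. Comparable elements of $G$ are equal. Indeed, if $u\le v$ and $g=vu^{-1}$, then $\varepsilon\le g\le g^2\le\dots\le g^{|G|}=\varepsilon$. As $\varepsilon a\le\varepsilon\top$ and $\varepsilon\le\varepsilon\top$, we get $\varepsilon a=\varepsilon\top=\varepsilon$. Thus $\varepsilon$ is a sink. ∎

The sentences $\exists x\,(x\ne x)$, $\forall x\,(x=x)$, $\theta_2$ and $\theta_3$ have the almost sure values $0,1,\varepsilon,\top$. Taking disjunctions yields the following.

**Corollary 5.3** (Almost sure values). *Under the conditions of Theorem 5.1, the almost sure values are exactly $\top$ and the elements $k$ and $k+\varepsilon$ for $k\in\mathbb N$. If $1+1=1$, these are $0,\ \varepsilon,\ 1,\ 1+\varepsilon,\ \top$.*

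In a lattice we have $1=1+\varepsilon=\top$, which gives back Theorem 1.1.

**Example 5.4** (a law in the presence of parity). Order $K=\{0,\varepsilon,1,g,\top\}$ by $0<\varepsilon<1<\top$ and $\varepsilon<g<\top$, and let addition be the supremum. Put $g^2=1$, $g\top=\top^2=\top$, and $\varepsilon a=\varepsilon$ for $a\ne0$. At an element where $Wx$ has value $g$, the formula $\forall y\,Wx$ has value $g^n$. Its value is therefore not classically first-order definable. Nevertheless, under full support every sentence has an almost sure value.

## 6 Complexity

Grandjean [9] proved that, for a fixed relational vocabulary, almost sure truth is decidable in polynomial space. This lets us extend the complexity result of [7] beyond lattices.

**Theorem 6.1.** *Fix a vocabulary and a pair $(K,p)$ satisfying the conditions of Theorem 5.1. Almost sure values can be computed in polynomial space, and deciding whether the value is $0$ is PSPACE-complete.*

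*Proof.* The sentences $\psi^+$ and $\psi^*$ have quadratic size, so Grandjean's algorithm finds the class of $\psi$. If $m=m+1$ in $K$, then by Lemma 2.2 it remains to compute $\min(\nu_\psi(n),m)$ for $n=m+\operatorname{qr}(\psi)$. Recursive evaluation with arithmetic truncated at $m$ does this in polynomial space.

For hardness, take a quantified Boolean sentence in negation normal form. Replace its literals $x$ and $\neg x$ by $x=u$ and $x\ne u$, and prefix $\exists u$. For $n\geq2$, the result $\psi$ has value $\nu_\psi(n)$, which is non-zero in $K$ exactly if the given sentence is true. ∎

## 7 The 0-1 law for distributions of finite support

Now let $K$ be arbitrary and $S$ finite. There may be no greatest weight, so it no longer suffices to exhibit one proof tree. If $K$ saturates, define the *power sums*
$$\sigma_d:=\omega\sum_{s\in S}s^d\qquad(d\ge1).$$

**Theorem 7.1.** *For finite $S$, the following are equivalent.*

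1. *The exact 0-1 law holds.*
2. *The sentences $\theta_1,\theta_2,\theta_3$ have almost sure values.*
3. *$K$ saturates, $S$ has a sink $\varepsilon$, and $(\sigma_d)_{d\geq1}$ is eventually constant.*

*In this case convergence is exponentially fast. The almost sure value of a sentence depends on $p$ only through $S$, and these values form exactly the subsemiring $R$ generated by $\varepsilon$ and the $\sigma_d$.*

The first condition implies the second. If $K$ saturates, then $\pi[\![\theta_3]\!]=\sigma_n$ w.h.p., since each weight occurs linearly often. Together with Proposition 3.2, this shows that the second condition implies the third.

We now assume the third. Fix positive integers $m,\ell,N$ such that $m=m+1$ in $K$, the sink is a product of $\ell$ elements of $S$, and $\sigma_d=\sigma_N$ for $d\ge N$. Call $a$ *aperiodic* if $a^h=a^{h+1}$ for some $h\ge1$.

**Lemma 7.2.** *A saturating semiring generated by finitely many aperiodic elements is finite, and all its elements are aperiodic. This applies to $R$.*

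*Proof.* There are finitely many products of generators and finitely many integer coefficients, so the semiring is finite. Products of aperiodic elements are aperiodic. If $a^h=a^{h+1}$, $b^h=b^{h+1}$ and $q\ge\max(m,2h)$, then $\binom qj\ge m$ for $0<j<q$. Hence
$$(a+b)^q=a^h+b^h+\omega\sum_{j=1}^h(a^jb^h+a^hb^j),$$
which does not depend on $q$.

For $R$, it remains to see that $\sigma_d$ is aperiodic. If $q\ge|S|e$, every list of $q$ elements of $S$ repeats some element $e$ times. Multiplicities are absorbed by $\omega$, so expanding both sides gives $\sigma_d^q=\sigma_{de}\sigma_d^{q-e}$. For large $q$ we conclude that $\sigma_d^{q+1}=\sigma_{d(N+1)}\sigma_d^{q-N}=\sigma_{dN}\sigma_d^{q-N}=\sigma_d^q$. ∎

Fix a sentence $\psi$, written with excluding quantifiers and variables $x_1,\dots,x_k$. Let $\mathbf X^{(i)}$ contain one indeterminate for each relational literal in $x_1,\dots,x_i$. For polynomials in $R[\mathbf X^{(k)}]$, write $f\equiv g$ if they become equal when all exponents above $N$ are lowered to $N$. This is a congruence, and on constants it is equality. Lemma 7.2 applies to the quotient, so there is $h\ge\max(m,2)$ with
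$$f^h\equiv f^{h+1}\quad\text{for all }f\in R[\mathbf X^{(k)}].\tag{2}$$
Congruent polynomials may well take different values on $S$.

For $i<k$, put $\mathbf X=\mathbf X^{(i)}$ and $\mathbf Y=\mathbf X^{(i+1)}\setminus\mathbf X^{(i)}$. A *selector* $s\colon\mathbf Y\to S\cup\{0\}$ sends exactly one indeterminate of each complementary pair to $0$. *Boolean selectors* $t\colon\mathbf Y\to\{0,1\}$ are defined in the same way.

**Definition 7.3.** Write $f\in R[\mathbf X,\mathbf Y]$ as $A+B$, where $A$ collects the monomials without indeterminates from $\mathbf Y$. For $h\le J\le q-h$, let
$$I(f):=\omega\sum_s f(\mathbf X,s),$$
$$\Pi_{q,J}(f):=A^q+\sum_{j=1}^JA^{q-j}I(B)^j+\varepsilon(1+\omega A)\prod_tB(\mathbf X,t)^m,$$
where $s$ ranges over all selectors and $t$ over all Boolean selectors.

**Lemma 7.4.** *These polynomials lie in $R[\mathbf X]$. If $f\equiv g$, then $I(f)\equiv I(g)$ and $\Pi_{q,J}(f)\equiv\Pi_{2h,h}(g)$.*

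*Proof.* The map $I$ is $R[\mathbf X]$-linear. It sends a monomial $\prod_\beta Y_\beta^{d_\beta}$ to $0$ if the monomial contains a complementary pair, and to $\omega\prod_{d_\beta>0}\sigma_{d_\beta}$ otherwise. This element lies in $R$ and is unchanged by lowering exponents to $N$. So $I$ respects $\equiv$.

Taking the parts $A$ and $B$ and substituting a Boolean selector also respect $\equiv$. By (2), the powers $A^q$ and $A^{q-j}$ in the definition are congruent to $A^h$. The summands with $j\ge h$ are all congruent to $A^hI(B)^h$. This is a multiple of $\omega$, so they merge into one. ∎

**Lemma 7.5.** *Let $\rho\colon\mathbf X\to S\cup\{0\}$, and let $s_1,\dots,s_q$ be a list of selectors in which every selector occurs at least $M:=2h+\ell$ times. Then $\sum_bf(\rho,s_b)=I(f)(\rho)$ and*
$$\Pi_{q,h}(f)(\rho)\ \le\ \prod_{b=1}^qf(\rho,s_b)\ \le\ \Pi_{q,q-h}(f)(\rho).$$

*Proof.* The equation holds because $M\ge m$. Put $a=A(\rho)$, $u=I(B)(\rho)$, and $v_D=\prod_{b\in D}B(\rho,s_b)$ for $D\subseteq\{1,\dots,q\}$. Then
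$$\prod_bf(\rho,s_b)=a^q+\sum_{j=1}^qa^{q-j}e_j,\qquad e_j:=\sum_{|D|=j}v_D.\tag{3}$$

For all $j\ge1$ we have $e_j\le u^j$, because $B(\rho,s_b)\le u$ and $u^j+u^j=u^j$. For $j\le h$ equality holds. Indeed, every multiset of $j$ selectors arises from at least $M\ge m$ sets $D$. So both $e_j$ and $u^j$ equal $\omega$ times the sum of the products belonging to these multisets.

Now let $|D|>q-h$. Every selector occurs at least $h+\ell$ times in $D$. Let $t_b$ be the Boolean selector with the same zeros as $s_b$. Expanding $v_D$ means choosing a non-constant monomial $Z_b(\mathbf Y)$ of $B$ for each $b\in D$. We claim that
$$\prod_{b\in D}Z_b(s_b)=\varepsilon\prod_{b\in D}Z_b(t_b).$$
If some chosen indeterminate is sent to $0$, both sides vanish. Otherwise the left side is a product of elements of $S$. Each $c\in S$ occurs in it at least $\ell$ times, since there is a selector with range $\{0,c\}$. So the product is $\varepsilon$, as claimed. It follows that $v_D=\varepsilon\prod_{b\in D}B(\rho,t_b)$.

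Every $x$ in the subsemiring generated by $S$ satisfies $\varepsilon x=r\varepsilon$ for some $r\in\mathbb N$. Distinguishing $r=0$, $r=1$ and $r\ge2$, we see that
$$\varepsilon x^d=\varepsilon x^m\quad(d\ge m),\qquad \omega\varepsilon x^d=\omega\varepsilon x\quad(d\ge1).$$
The first identity gives $v_D=z:=\varepsilon\prod_tB(\rho,t)^m$. Thus $e_q=z$, and $e_j=\omega z$ for $q-h<j<q$. By the second identity and $h\ge2$, the terms of (3) with $j>q-h$ add up to $(1+\omega a)z$.

Omitting the terms with $h<j\le q-h$ from (3) gives the lower bound. Replacing $e_j$ by $u^j$ in these terms gives the upper bound. ∎

*Proof of Theorem 7.1.* Let $n$ be large. To each subformula $\varphi(x_1,\dots,x_i)$ of $\psi$ we assign three polynomials $f_\varphi,\ f^{\rm lo}_\varphi,\ f^{\rm up}_\varphi\in R[\mathbf X^{(i)}]$. In all three, literals become indeterminates, (in)equalities become $0$ or $1$, and $\lor,\land,\exists^{\ne}$ become $+,\cdot,I$. For $\forall^{\ne}x_{i+1}$, with $q=n-i$, we apply $\Pi_{2h,h}$, $\Pi_{q,h}$ and $\Pi_{q,q-h}$, respectively. By induction and Lemma 7.4,
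$$f^{\rm lo}_\varphi\equiv f_\varphi\equiv f^{\rm up}_\varphi .$$

Take the truth value and the weight of an atom as its state. By Lemma 4.1, the $(k,M)$-extension property fails with exponentially small probability. When it holds, induction with Lemma 7.5 and monotonicity gives
$$f^{\rm lo}_\varphi(\rho)\le\pi[\![\varphi(\mathbf a)]\!]\le f^{\rm up}_\varphi(\rho)$$
for every tuple $\mathbf a$ of distinct elements, where $\rho$ lists the values of the literals on $\mathbf a$.

For the sentence $\psi$, the three polynomials are congruent constants, and so they are equal. Since $K$ is naturally ordered, $\pi[\![\psi]\!]=f_\psi\in R$. This element depends neither on $n$ nor on the probabilities of the weights.

Finally, the almost sure values include $0$ and $1$ and are closed under sums and products. The sentence $\theta_2$ yields $\varepsilon$, and $\exists x\,(Wx\land\dots\land Wx)$ with $d$ conjuncts yields $\sigma_d$. So all of $R$ occurs. ∎

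This completes the proof of Theorem 1.2.

**Corollary 7.6.** *The exact 0-1 law holds for all finitely supported distributions on $K^+$ if, and only if, $K$ saturates and all its elements are aperiodic.*

*Proof.* The set $\{s\}$ has a sink exactly if $s$ is aperiodic. If all elements of $S$ are aperiodic, then a high power of their product is a sink and the power sums stabilise. ∎

**Example 7.7** (each test sentence is needed).

- In $\mathbb N\cup\{\infty\}$ with $S=\{\infty\}$, only $\theta_1$ fails to have an almost sure value.
- Let $K=\{0,1,g,\top\}$, with multiplication as in Example 5.4 and $a+b=\top$ for all non-zero $a,b$. For $S=\{1,g\}$, only $\theta_2$ fails.
- In the semiring of Example 5.4 with $S=\{\varepsilon,g\}$, only $\theta_3$ fails. Its value is $g^n$ w.h.p.

## 8 The order 0-1 law for infinite semirings

In semirings such as $\mathbb N[X]$ or the Viterbi semiring, values need not stabilise, and we turn to the order law. For an upward closed set $U\subseteq K$, consider two conditions.

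- **(C1)** For each $k\in\mathbb N$ there is $a\in K^+$ such that $k+aK^+$ is contained in $U$ or disjoint from $U$.
- **(C2)** Either $k+aK^+\subseteq U$ for some $k\in\mathbb N$ and $a\in K^+$, or for each integer $C\ge1$ there is $a\in K^+$ such that $2^{n^C}+a^nK^+$ is disjoint from $U$ for all large $n$.

If $K$ saturates, then (C2) follows from (C1) with $k=m$.

**Theorem 8.1.** *Let $K$ be countable and naturally ordered, and let $U$ be upward closed. The following are equivalent.*

1. *For all $\psi$ and all $p$ of full support, $\mu_{n,p}[\pi[\![\psi]\!]\in U]$ tends to $0$ or $1$.*
2. *$K$ has zero divisors, or $U$ satisfies (C1) and (C2).*

*Proof.* Assume the second condition. We may suppose that $U$ has an element $u$. If $\psi$ is selective, Theorem 4.3 with $E=\{1+u\}$ shows that $\pi[\![\psi]\!]\ge u$ w.h.p. If $\psi$ is bare, its value is $\nu_\psi(n)$ w.h.p., and membership of this element in $U$ is eventually constant by Lemma 2.2. The same holds for exhaustive $\psi$ if $K$ has zero divisors, because then w.h.p. all proper proof trees have weight $0$.

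So let $\psi$ be exhaustive and $K^+$ closed under products. For each $a\in K^+$, Theorem 4.3 gives w.h.p.
$$\pi[\![\psi]\!]\in\nu_\psi(n)+a^NK^+\subseteq\nu_\psi(n)+aK^+,\qquad N=\lceil n^c\rceil .$$
If $\nu_\psi$ is eventually constant, (C1) decides membership in $U$. Otherwise $\nu_\psi(n)\to\infty$, and the first alternative of (C2) puts the value in $U$. Under the second alternative, choose $C$ with $\nu_\psi(n)\le2^{N^C}$ for large $n$, and take the corresponding $a$. The value then lies below an element outside $U$, and hence outside $U$.

Conversely, suppose that the second condition fails. Then there is a sentence $\kappa$ without relation symbols whose value $k(n)$ satisfies, for all $a\in K^+$,
$$k(n)+aK^+\not\subseteq U\ \text{ for all }n,\qquad (k(n)+a^nK^+)\cap U\ne\varnothing\ \text{ for infinitely many }n.\tag{4}$$
If (C1) fails for $k$, take a sentence of constant value $k$. If (C2) fails, with exponent $C$, take $\forall x_1\dots\forall x_C\,(x_1=x_1\lor x_1=x_1)$, whose value is $2^{n^C}$.

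Let $F\subseteq K^+$ be finite and non-empty, and let $F^{n-1}$ be the set of products of $n-1$ elements of $F$. We claim that for both $V=U$ and $V=K\setminus U$ there are arbitrarily large $n$, each with some $b\in K^+$, such that
$$k(n)+xb\in V\quad\text{for all }x\in F^{n-1}.\tag{5}$$
For $V=K\setminus U$, let $a$ be the sum of $F^{n-1}$ and choose $b$ with $k(n)+ab\notin U$. For $V=U$, let $a$ be the product of $F$, and use (4) to choose $n$ and $b'\in K^+$ with $k(n)+a^nb'\in U$. Each $x\in F^{n-1}$ has some $y_x\in K^+$ with $xy_x=a^n$. Then $b=b'\sum_xy_x$ satisfies $xb\ge a^nb'$ for all $x$, which proves the claim.

List $K^+$ as $c_1,c_2,\dots$. Recursively choose $n_i$ and $b_i$ satisfying (5) for $F_i=\{1\}\cup\{b_j,c_j:j<i\}$, with $V$ alternating between $U$ and its complement, and with $n_1\ge4$ and $n_{i+1}\ge4n_i$. Define $p$ as a mixture of point masses: for every $i$ there are components at $b_i$ and at $c_i$, each of mass $1/n_i$, and the remaining mass is placed at $1$. Then $p$ has full support, and the components of index at least $i$ have total mass at most $3/n_i$.

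Among $n_i$ independent weights, consider the event that exactly one comes from the component at $b_i$ and all others from earlier components or the remaining mass. Its probability is at least $(1-3/n_i)^{n_i-1}$, which tends to $e^{-3}$. On this event, $\kappa\lor\theta_2$ takes a value in $V$, by (5). Since $V$ alternates, the probability of a value in $U$ tends neither to $0$ nor to $1$. ∎

**Corollary 8.2** (Order 0-1 law). *A countable naturally ordered semiring has the order 0-1 law for all distributions of full support if, and only if, it has zero divisors or all sets $\{x:x\ge j\}$ and $\{x:x\not\le j\}$ satisfy (C1) and (C2).*

**Example 8.3.** The provenance semiring $\mathbb N[X]$, with $X$ countable and non-empty, satisfies the criterion. Given $j$, take a non-constant monomial $a$ of degree greater than that of $j$. For $b\ne0$ we never have $k+ab\le j$, and $k+ab\ge j$ holds exactly if $k\ge j$.

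The semiring $\mathbb Q_{\ge0}$ does not satisfy it. There $aK^+=K^+$ for all $a\neq0$, so (C1) fails for $k=0$ and $U=\{x:x\ge1\}$.

For *absorptive* semirings, where $1+a=1$ for all $a$, we can also admit non-discrete distributions. We assume that the sets and events below are measurable. In contrast to [7], no irreducibility condition and no idempotent least weight are required.

**Theorem 8.4.** *Let $K$ be absorptive and $p(\{1\})>0$. Suppose that almost every weight lies in $S_0:=\{s\in K^+:p[x\le s]>0\}$, and let $H$ be the set of finite products of elements of $S_0$. Then the order 0-1 law holds. More precisely, if $\psi$ does not have the almost sure value $0$ or $1$, then*

- *$\pi[\![\psi]\!]\le j$ holds w.h.p. if some $a\in H$ satisfies $a\le j$, and fails w.h.p. otherwise;*
- *$\pi[\![\psi]\!]\ge j$ holds w.h.p. if all $a\in H$ satisfy $a\ge j$, and fails w.h.p. otherwise.*

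*Proof.* Addition is idempotent and $1$ is the greatest element. Selective sentences, and sentences with $\nu_\psi(n)>0$ for large $n$, therefore have the almost sure value $1$. The remaining bare sentences have the almost sure value $0$.

Let $\psi$ be exhaustive with $\nu_\psi(n)=0$ for large $n$. W.h.p. it has a proof tree, so its value lies above some element of $H$. Now fix $a=s_1\cdots s_r\in H$. By Theorem 4.3, w.h.p. every proof tree has $r$ distinct leaves whose weights are at most $s_1,\dots,s_r$, respectively. Its other factors are at most $1$, so its weight is at most $a$. By idempotence, $\pi[\![\psi]\!]\le a$. These two bounds give all assertions. ∎

The condition on $S_0$ holds for all discrete distributions, and for all Borel distributions on the Viterbi, tropical and Łukasiewicz semirings. The assumption $p(\{1\})>0$ cannot be omitted. In the Viterbi semiring with uniform weights, $\theta_3$ has the value $(\max_i w_i)^n$, which is uniformly distributed on $[0,1]$.

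## 9 Arbitrary infinite supports

One would like Theorem 1.2 to hold for all discrete distributions. We disprove this by an example that recalls the dichotomy of Shelah and Spencer for sparse random graphs [11], although here the distribution does not depend on $n$.

Start with the Łukasiewicz semiring of rational costs $[u]$, $0\le u\le1$, where
$$[u]+[v]=[\min(u,v)],\qquad [u]\cdot[v]=[\min(u+v,1)].$$
Its zero is $[1]$, and we write $\top=[0]$. Adjoin a new multiplicative identity $1$, with $1+1=1+0=1$ and $1+[u]=\top$ for $u<1$. Addition is still a semilattice operation, and $[u](1+[v])=[u]=[u]+[u][v]$. So the result is a semiring $K$.

For real $\alpha>0$, let $p_\alpha$ produce $1$ with probability $1/2$, and otherwise $[1/Z]$. Here $Z\ge2$ is a random integer with $\Pr[Z>z]=z^{-\alpha}$ for all integers $z\ge1$. All $p_\alpha$ have the same support.

**Theorem 9.1.** *The exact 0-1 law holds for $(K,p_\alpha)$ if, and only if, $\alpha$ is irrational. Each single sentence has an almost sure value for all $\alpha$ outside a finite set of rationals.*

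Fix $\psi$ and a relational atom $\gamma(z_1,\dots,z_r)$ in which all $z_i$ occur. Let $\mathbf a$ be a tuple of $r$ distinct elements of a coloured structure. Consider the proof trees for $\psi$ that have at least one leaf on the atom $\gamma(\mathbf a)$ and whose relational leaves on other atoms are all red. Let $d(\mathbf a)$ be the least number of leaves on $\gamma(\mathbf a)$ in such a tree, or $\infty$ if there is none.

**Lemma 9.2.** *Let $k=r+\operatorname{qr}(\psi)$. For each coloured atomic $r$-type $t$ there is $c_\gamma(t)\in\mathbb N\cup\{\infty\}$, independent of the colour of $\gamma$ in $t$, with the following property. In coloured structures on $[n]$ with the $(k,\delta n)$-extension property, all tuples of type $t$ satisfy $d(\mathbf a)=\Theta(n^{c_\gamma(t)})$. Here $n^\infty=\infty$, and the implied constants depend only on $\psi$, $\gamma$ and $\delta>0$.*

*Proof.* For an instantiated subformula, define $d_1$ like $d$, and define $d_0$ by dropping the demand for at least one leaf on $\gamma(\mathbf a)$. We show by induction that each of them is $0$, $\infty$, or $\Theta(n^c)$ with $c\in\mathbb N$. The case and the exponent depend only on the atomic type, including equalities, of $\mathbf a$ together with the arguments of the subformula. The colour of $\gamma(\mathbf a)$ is never consulted.

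For literals this is clear. At $\lor$ and $\exists$, both numbers are minima over the children. At $\land$ and $\forall$, the number $d_0$ is the sum over the children. If $e$ is the least $d_1$ of a child, then $\max(d_0,e)\le d_1\le d_0+e$. A quantifier has boundedly many children that repeat an element, and between $\delta n$ and $n$ children of each extension type. The type therefore determines the orders of magnitude of all these minima and sums. ∎

*Proof of Theorem 9.1.* Let $\alpha=r/c$ with positive integers $r,c$. For an $r$-ary symbol $P$, consider
$$\exists x_1\dots\exists x_r\,\forall y_1\dots\forall y_c\,(P\mathbf x\lor\neg P\mathbf x).$$
Its value is the sum of the $n^c$-th powers of $n^r$ independent weights, and w.h.p. one of these weights is $1$. The value is then $\top$ if some atom has $Z>n^c$, and $1$ otherwise. Each atom has $Z>n^c$ with probability $n^{-r}/2$. So the probability of the value $1$ tends to $e^{-1/2}$, and the law fails.

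Now let $\psi$ be any sentence. If it is not selective, then w.h.p. every proper proof tree has two leaves of weight $[1/2]$, and thus weight $0$. The value of $\psi$ is then $\nu_\psi(n)$, which is eventually constant in $K$.

If $\psi$ is selective, then w.h.p. it has a proof tree of weight $1$. Its value is then $\top$ if there is also a tree of weight $[u]$ with $u<1$, and $1$ otherwise. Up to renaming variables, there are finitely many pairs $(\gamma,t)$. Suppose that $\alpha$ differs from all ratios $r/c_\gamma(t)$ with $0<c_\gamma(t)<\infty$. There are two cases.

*Case 1: $r>\alpha c_\gamma(t)$ for some $\gamma$ and $t$.* We may assume that $\gamma$ is blue in $t$. Colour exactly the atoms of weight $1$ red. By Lemmas 4.1 and 9.2, w.h.p. there are $\Omega(n^r)$ tuples $\mathbf a$ of type $t$, each with $d(\mathbf a)=O(n^{c_\gamma(t)})$. Their atoms $\gamma(\mathbf a)$ are distinct. Conditionally on the coloured structure, the numbers $Z$ of these atoms are independent, and each exceeds $d(\mathbf a)$ with probability $\Omega(n^{-\alpha c_\gamma(t)})$. So w.h.p. one of them does. This gives a tree of weight $[d(\mathbf a)/Z]\ne0$, and the almost sure value is $\top$.

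*Case 2: $r<\alpha c_\gamma(t)$ for all $\gamma$ and $t$.* Colour exactly the atoms of weight $[1/2]$ blue. A tree of weight $[u]$ with $u<1$ has at most one blue leaf. Let $\gamma(\mathbf a)$ be the atom of that leaf or, if there is none, of any leaf with weight different from $1$. The tree has at least $d(\mathbf a)$ leaves on this atom, so the atom has $Z>d(\mathbf a)$.

Put $c=\min_tc_\gamma(t)$. W.h.p. we have $d(\mathbf a)=\Omega(n^c)$ for all $\mathbf a$. If $c=\infty$, this excludes the tree. Otherwise, the probability that any instance of $\gamma$ has so large a $Z$ is $O(n^{r-\alpha c})=o(1)$. Hence the almost sure value is $1$. ∎

**Corollary 9.3.** *For general discrete distributions, the exact 0-1 law is not determined by the semiring and the support. No finite set of sentences is a test for it.*

*Proof.* The first claim is immediate. Given finitely many sentences, choose a rational $\alpha$ outside their exceptional sets. They all have almost sure values under $p_\alpha$, but the law fails. ∎

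## 10 Conclusion

We have characterised the 0-1 law for every finite semiring under every distribution. With full support, the only obstruction is the periodicity of $1+\dots+1$. For infinite semirings, we have characterised the exact law for finite and full supports, and the validity of the order law under all discrete distributions of full support. For other infinite supports, the tail of the distribution matters.

Two questions are not settled here. The first is to characterise the infinite semirings that satisfy the weaker pointwise law. The second is whether, in a finite semiring without a 0-1 law, the distribution of each sentence still converges along residue classes of $n$. Over the field with three elements, sums count modulo $3$ and products count modulo $2$. A positive answer would therefore extend the modular convergence law of Kolaitis and Kopparty [10] from one prime modulus to two.
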